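\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Factorial affine surfaces distinguished by a 2-form]{Factorial affine surfaces of logarithmic Kodaira dimension zero distinguished by a 2-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freudenburg, Kojima and Nagamine constructed smooth factorial affine surfaces $V_n$, $n\ge 1$, having trivial units and logarithmic Kodaira dimension 0, and proved that no two of them are isomorphic, even stably. This note gives a short proof of their theorem in every characteristic. The surface $V_n$ contains an open torus, and the invariant 2-form of this torus extends to $V_n$ with divisor $n-1$ times a line. A degree count shows that every isomorphism preserves this form up to a scalar, and therefore preserves $n$.
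\end{abstract}

\maketitle

\section{Introduction}

For an algebraically closed field $k$, write $\mathscr{S}_0$ for the family of smooth affine surfaces $S$ over $k$ such that $k[S]$ is a UFD, $k[S]^*=k^*$ and $\bar{\kappa}(S)=0$. Gurjar and Miyanishi \cite{GM} stated in 1988 that, for $k=\C$, this family falls into at most two isomorphism classes. In 2019, Freudenburg, Kojima and Nagamine \cite{FKN} disproved the statement by means of the surfaces
\[
V_n=\Spec(B_n)\,,\quad B_n=k\left[x,y,\frac{x-1}{x^ny-1}\right]\subset k(x,y)\,,\quad n\ge 1 .
\]
We give a new proof of their result (\cite{FKN}, Theorem 4.1, Corollary 4.3 and Theorem 5.1), which consists of the following statements.
\begin{enumerate}
\item Over any field $k$, if $V_m\times\A^d_k\cong_kV_n\times\A^d_k$ for some $d\ge 0$, then $m=n$ ({\it Theorem\,\ref{main}}).
\item If $k$ is algebraically closed, then every $V_n$ belongs to $\mathscr{S}_0$. Hence $\mathscr{S}_0$ contains infinitely many stable isomorphism classes ({\it Theorem\,\ref{summary}}).
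\end{enumerate}

The proof of (1) in \cite{FKN} for $d=0$ determines the primes of negative degree for a certain degree function, compares general and reducible fibers of several functions, and ends with a case analysis. For $d>0$, it also needs a theory of degree-rigid rings. Later, Pe{\l}ka and Ra\'zny \cite{PR} classified all of $\mathscr{S}_0$ over $\C$. Their theorem is much stronger for that field, and we do not reprove it. They separate the surfaces by their boundary divisors, using the theorem of Flenner, Kaliman and Zaidenberg on standard completions \cite{FKZ}, and they treat cylinders by the cancellation theorem of Iitaka and Fujita \cite{IF}. They also show that the complex surfaces $V_n$ are pairwise non-homeomorphic.

Our proof rests on one identity. For $t=x^ny-1$, we have
\[
\frac{dx}{x}\wedge\frac{dt}{t}=x^{n-1}\,\frac{dx\wedge dy}{t}\,.
\]
The left side is intrinsic to $V_n$ up to a scalar, and the right side displays $n$ as one more than an order of vanishing. The resulting proof of (1) uses no completions or fibrations, has no cases, and treats all $d\ge 0$ at once. The same form shows that $\bar{\kappa}(V_n)\ge 0$.

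The torus with coordinates $x,t$ already appears in \cite{FKN} and \cite{PR}. The invariance of logarithmic forms is a basic principle of Iitaka's theory \cite{Iitaka}, and {\it Lemma\,\ref{torus}} is an elementary instance of it, proved here directly. Extending the form of an open torus is also a standard way to recognize log Calabi--Yau varieties, where the extension has no zeros; see \cite{GHK}, Lemma 1.4. What appears to be new is the use of the zeros of the extension to separate the surfaces $V_n$.

\section{Preliminaries}

\subsection{Notation}
In Sections 2 and 3, $k$ is an arbitrary field. For a ring $R$, the group of units is $R^*$, and $R^{[d]}$ is a polynomial ring over $R$ in $d$ variables.

Let $R$ be a smooth affine $k$-domain. A rational 2-form $\eta$ is {\bf regular} on $\Spec(R)$ if it lies in the locally free module $\bigwedge^2\Omega_{R/k}$. In this case, $I(\eta)\subset R$ denotes the ideal of its zero scheme. Locally, $I(\eta)$ is generated by the coefficients of $\eta$ in any basis of this module. For nonzero $f,g\in R$, put
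\[
\omega(f,g)=\frac{df}{f}\wedge\frac{dg}{g}\,.
\]

\subsection{Logarithmic Forms on a Torus}

\begin{lemma}\label{torus}
Let $R=k[z_1^{\pm 1},z_2^{\pm 1},z_3,\dots ,z_r]$, where $r\ge 2$, and let $f,g\in R$ be nonzero. If $\omega(f,g)$ is regular on $\Spec(R)$, then $\omega(f,g)=c\,\omega(z_1,z_2)$ for some $c\in k$.
\end{lemma}

\begin{proof}
Let $D_i=z_i\,\partial/\partial z_i$. Then $\omega(f,g)=\sum_{i<j}c_{ij}\,\omega(z_i,z_j)$, where
\[
fg\,c_{ij}=(D_if)(D_jg)-(D_jf)(D_ig) .
\]
Regularity means that $c_{ij}\in z_iz_jR$. In particular, $c_{ij}$ is a Laurent polynomial.

Let $\deg$ be the degree of Laurent polynomials in any one of $z_1,z_1^{-1},\dots ,z_r,z_r^{-1}$. Each $D_i$ multiplies monomials by scalars, so it does not raise $\deg$. The displayed equation therefore gives $\deg c_{ij}\le 0$. Since this holds for all $2r$ choices of $\deg$, we have $c_{ij}\in k$. If $j\ge 3$, then $c_{ij}\in k\cap z_jR=\{0\}$.
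\end{proof}

\section{The Rings $B_n$}

\subsection{Two Charts}
Fix $n\ge 1$, and set $t=x^ny-1$ and $u=(x-1)/t$, so that $B_n=k[x,y,u]$. From $x=1+ut$ and $y=(t+1)/x^n$ we get
\begin{equation}\label{charts}
\begin{gathered}
B_n[t^{-1}]=k[x,y,t^{-1}]\,,\qquad B_n[x^{-1}]=k[u,t,x^{-1}]\,,\\
B_n[(xt)^{-1}]=k[x^{\pm 1},t^{\pm 1}]\,.
\end{gathered}
\end{equation}
Each of the pairs $(x,y)$, $(u,t)$, $(x,t)$ generates the field $k(x,y)$, and so is algebraically independent. Since $x-ut=1$, the charts $\{t\ne 0\}$ and $\{x\ne 0\}$ cover $V_n$. By (\ref{charts}), both are open subsets of a plane, so $V_n$ is smooth. Moreover, each of $x,t$ is invertible modulo the other, so
\[
B_n/(x)=B_n[t^{-1}]/(x)\cong k[y]\,,\qquad B_n/(t)=B_n[x^{-1}]/(t)\cong k[u]\,.
\]
Thus $x$ and $t$ are prime in $B_n$, and hence in $B_n^{[d]}$ for every $d\ge 0$.

\begin{lemma}\label{zeros}
For every $d\ge 0$, the form $\omega(x,t)$ is regular on $V_n\times\A^d_k$, and $I(\omega(x,t))=x^{n-1}B_n^{[d]}$.
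\end{lemma}

\begin{proof}
Differentiating $t=x^ny-1$ and $x=1+ut$ gives
\[
\omega(x,t)=x^{n-1}\,\frac{dx\wedge dy}{t}=\frac{du\wedge dt}{x}\,.
\]
On $\{t\ne 0\}\times\A^d_k$, the form $t^{-1}dx\wedge dy$ belongs to a basis of the regular 2-forms. On $\{x\ne 0\}\times\A^d_k$, the form $x^{-1}du\wedge dt$ belongs to such a basis, and $x$ is a unit. So on both sets, $\omega(x,t)$ is regular and its ideal is generated by $x^{n-1}$.
\end{proof}

\subsection{Isomorphism Classes of $k$-Algebras}

\begin{theorem}\label{main}
Let $m,n\ge 1$ and $d\ge 0$ be integers. If $B_m^{[d]}\cong_kB_n^{[d]}$, then $m=n$.
\end{theorem}

\begin{proof}
Identify the two algebras and call the result $R$. Let $x,t$ be the elements defined above for $B_m$, and let $X,T$ be those for $B_n$. By {\it Lemma\,\ref{zeros}}, the nonzero form $\omega(X,T)$ is regular on $\Spec(R)$, hence on the spectrum of
\[
R[(xt)^{-1}]=k[x^{\pm 1},t^{\pm 1}]^{[d]} .
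\]
By {\it Lemma\,\ref{torus}}, $\omega(X,T)=c\,\omega(x,t)$ for some $c\in k^*$. These two forms therefore have the same zero scheme, and {\it Lemma\,\ref{zeros}} gives
\[
X^{n-1}R=x^{m-1}R .
\]
Since $X$ and $x$ are prime in the domain $R$, counting prime factors gives $m=n$.
\end{proof}

\section{Isomorphism Classes in $\mathscr{S}_0$}

From now on, $k$ is algebraically closed. It remains to check that $V_n\in\mathscr{S}_0$. We use two standard facts.
\begin{itemize}
\item {\bf Nagata's criterion} (\cite{Eisenbud}, Lemma 19.20). If $p$ is a prime element of a noetherian domain $R$ and $R[p^{-1}]$ is a UFD, then $R$ is a UFD.
\item {\bf Logarithmic Kodaira dimension} (\cite{Iitaka}, Chapter 11, and \cite{Kambayashi} for positive characteristic). A smooth affine surface $S$ can be written as $Y\setminus D$, where $Y$ is smooth and projective and $D$ is a simple normal crossing divisor. The Iitaka dimension $\bar{\kappa}(S)=\kappa(Y,K_Y+D)$ does not depend on this choice, and $\bar{\kappa}(S)\le\bar{\kappa}(U)$ for every dense open $U\subset S$.
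\end{itemize}
The 2-dimensional torus has $\bar{\kappa}=0$, since $K_Y+D\sim 0$ for its completion $Y=\PP^1\times\PP^1$.

\begin{theorem}\label{summary}
Let $k$ be an algebraically closed field.
\begin{itemize}
\item[{\bf (a)}] The surface $V_n$ belongs to $\mathscr{S}_0$ for all $n\ge 1$.
\item[{\bf (b)}] For each $d\ge 0$, the varieties $V_n\times\A^d_k$, $n\ge 1$, are pairwise non-isomorphic.
\end{itemize}
In particular, $\mathscr{S}_0$ contains infinitely many stable isomorphism classes.
\end{theorem}

\begin{proof}
Part (b) is {\it Theorem\,\ref{main}}. For part (a), we have seen that $V_n$ is smooth and that $t$ is prime in $B_n$. Since $B_n[t^{-1}]=k[x,y,t^{-1}]$ is a UFD, so is $B_n$, by Nagata's criterion. The polynomial $t$ is irreducible in $k[x,y]$, so the units of $B_n[t^{-1}]$ are the elements $ct^i$ with $c\in k^*$ and $i\in\mathbb{Z}$. As $t\notin B_n^*$, it follows that $B_n^*=k^*$.

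By (\ref{charts}), $V_n$ contains an open torus, so $\bar{\kappa}(V_n)\le 0$. For the reverse inequality, write $V_n=Y\setminus D$ as above. Let $C$ be a component of $D$, and let $s$ be a uniformizer of $\mathcal{O}_{Y,C}$. Write $x=s^ax_0$ and $t=s^bt_0$, where $x_0,t_0\in\mathcal{O}_{Y,C}^*$. Since $ds\wedge ds=0$, the form
\[
\omega(x,t)=\left(a\frac{ds}{s}+\frac{dx_0}{x_0}\right)\wedge\left(b\frac{ds}{s}+\frac{dt_0}{t_0}\right)
\]
has at most a simple pole along $C$. It is regular on $V_n$ by {\it Lemma\,\ref{zeros}}, so it is a nonzero section of $K_Y+D$. Hence $\bar{\kappa}(V_n)\ge 0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Eisenbud}
D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics, vol.~150, Springer, 1995.

\bibitem{FKZ}
H.~Flenner, S.~Kaliman and M.~Zaidenberg, \emph{Birational transformations of weighted graphs}, Affine Algebraic Geometry, Osaka Univ. Press, 2007, pp.~107--147.

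\bibitem{FKN}
G.~Freudenburg, H.~Kojima and T.~Nagamine, \emph{Smooth factorial affine surfaces of logarithmic Kodaira dimension zero with trivial units}, arXiv:1910.03494 (2019).

\bibitem{GHK}
M.~Gross, P.~Hacking and S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015), 137--175.

\bibitem{GM}
R.~V.~Gurjar and M.~Miyanishi, \emph{Affine surfaces with $\bar{\kappa}\le 1$}, Algebraic Geometry and Commutative Algebra, Vol.~I, Kinokuniya, Tokyo, 1988, pp.~99--124.

\bibitem{Iitaka}
S.~Iitaka, \emph{Algebraic Geometry: An Introduction to Birational Geometry of Algebraic Varieties}, Graduate Texts in Mathematics, vol.~76, Springer, 1982.

\bibitem{IF}
S.~Iitaka and T.~Fujita, \emph{Cancellation theorem for algebraic varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 123--127.

\bibitem{Kambayashi}
T.~Kambayashi, \emph{On Fujita's strong cancellation theorem for the affine plane}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 535--548.

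\bibitem{PR}
T.~Pe{\l}ka and P.~Ra\'zny, \emph{Classification of smooth factorial affine surfaces of Kodaira dimension zero with trivial units}, Pacific J. Math. \textbf{311} (2021), 385--422.

\end{thebibliography}

\end{document}
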